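\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Pts}{\mathsf{P}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\dem}{\mathsf{d}}
\newcommand{\dmin}{\mathsf{d}_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Rounding Bounds for Geometric Set Multi-Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the set multi-cover problem, every point must lie in a prescribed number of the chosen ranges. Chekuri, Clarkson and Har-Peled showed that for halfspaces in $\R^3$ one can find a cover of size $O(\f)$, where $\f$ is the fractional optimum. We strengthen this theorem in two ways, both valid for arbitrary costs on the halfspaces. First, cost $12\f$ always suffices. Second, cost $(1+\eta)\f$ suffices to meet every demand up to an additive $O(1/\eta)$, and this trade-off is optimal. In particular, if ranges may be repeated and all demands are at least $k$, the worst-case integrality gap is $1+\Theta(k^{-1/2})$. With unit costs the gap is strictly smaller: it is $1+O(k^{-2/3})$ for halfspaces, and $1+\Theta(k^{-3/4})$ for disks in the plane.
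\end{abstract}

\section{Introduction}

An instance of \emph{set multi-cover} consists of a finite set $\Pts$ of points, a finite family $\F$ of ranges, and an integer demand $\dem(p)$ for each point $p$. The task is to select as few ranges as possible so that each $p$ lies in at least $\dem(p)$ of them. In the weighted version the ranges have costs, and the total cost is minimized. Unless we say otherwise, a range can be selected only once. We write $\f$ for the optimum of the natural linear programming (LP) relaxation.

For general set systems, rounding this LP loses a logarithmic factor. Chekuri, Clarkson and Har-Peled \cite{CCH} used shallow cuttings to show that, for halfspaces in $\R^3$ with unit costs, only a constant factor is lost. By standard transformations this includes disks in the plane. They asked whether costs can be handled. Bansal and Pruhs \cite{BP} showed that they can, building on the quasi-uniform sampling of Varadarajan \cite{V} and of Chan et al.\ \cite{CGKS}. These multi-cover bounds are stated with unspecified constants. For comparison, in the special case of hitting disks with unit demands and unit costs, Bus et al.\ \cite{BGMR} obtained the constant $13.4$.

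Raman and Ray \cite{RR} gave a $(2+\eps)$-approximation for unit-cost multi-cover by non-piercing regions. They treat small demands by local search, so their guarantee is relative to the integral optimum. They treat demands above a threshold that depends on $\eps$ by rounding the LP with loss $1+\eps$. Large demands are also related to relative approximations \cite{HS} and to size-sensitive discrepancy \cite{Ez,DEG}. Those bounds control the error on both sides, and they contain logarithmic factors that grow with the instance.

\paragraph{Our results.}
We determine more precisely how much is lost in rounding. Say that a selection has \emph{shortfall} $s$ if it covers every point $p$ at least $\dem(p)-s$ times. We prove the following, with randomized polynomial-time algorithms for all upper bounds.
\begin{itemize}
\item For halfspaces in $\R^3$, with arbitrary demands and costs, there is a multi-cover of cost at most $12\f$ (Theorem~\ref{thm:twelve}).
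\item In the same setting, cost $(1+\eta)\f$ can be achieved with shortfall $O(1/\eta)$, whatever the demands and the size of the instance (Theorem~\ref{thm:tradeoff}). Shortfall $\Omega(1/\eta)$ is sometimes necessary (Theorem~\ref{thm:lower}).
\item With unit costs the shortfall drops to $O(\eta^{-1/2})$ for halfspaces and to $O(\eta^{-1/3})$ for disks. The latter bound is tight.
\end{itemize}
When repetitions are allowed and all demands are at least $k$, these results give the integrality gaps stated in the abstract. Corollary~\ref{cor:large} also has a version without repetitions. The first two upper bounds extend to set systems of small shallow-cell complexity (Section~\ref{sec:general}).

\section{Preliminaries}

\subsection{Problem statement and notation}

Range $r$ has cost $w_r\ge 0$. For $A\subseteq\F$ and a point $p$, the set $A_p=\{r\in A: p\in r\}$ is the \emph{trace} of $p$ on $A$. Let $\mathcal T(A)$ be the collection of distinct nonempty traces on $A$. For a vector $x$ indexed by ranges, put $x(A)=\sum_{r\in A}x_r$. The \emph{residual instance} of $R\subseteq \F$ has ranges $\F\setminus R$ and demands $\max\{0,\dem(p)-|R_p|\}$.

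We order the ranges by non-increasing cost, breaking ties once and for all. The words \emph{prefix}, \emph{precedes} and \emph{last} refer to this order. Summation by parts gives the following.

\begin{observation}\label{obs:prefix}
If $a(V)\le b(V)$ for every prefix $V$, then $w\cdot a\le w\cdot b$.
\end{observation}

Our algorithms run in expected polynomial time. Their coverage guarantees always hold, and their costs are bounded in expectation.

\subsection{LP relaxation}

A vector $x\in[0,1]^{\F}$ is \emph{feasible} if $x(\F_p)\ge\dem(p)$ for every $p$. We assume that one exists, and $\f$ is the least value of $w\cdot x$ over feasible $x$. If repetitions are allowed, the constraints $x_r\le1$ are dropped. As in \cite{CCH}, a \emph{$tx$-sample} contains each range $r$ independently with probability $\min\{1,tx_r\}$.

\subsection{Counting shallow cells}

Geometry enters our upper bounds through the next lemma. It is an instance of the Clarkson--Shor technique \cite{CS}, and we prove it because the constant matters.

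\begin{lemma}\label{lem:cells}
For any family $A$ of $n$ halfspaces in $\R^3$ and any $0<\sigma<1$,
\[
\sum_{T\in\mathcal T(A)}\sigma^{|T|}\le
\left(\frac{1+\sigma^3}{(1-\sigma)^2}+\frac1{1-\sigma}+2\right)n .
\]
In particular, $O(nk^2)$ members of $\mathcal T(A)$ have size at most $k$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Perturb the halfspaces into general position, keeping the traces of the points and leaving no point on a bounding plane. It suffices to bound the sum of $\sigma^{\mathrm{depth}}$ over the cells of the arrangement.

Let $\ell(v)$ be the number of halfspaces that contain a vertex $v$ in their interior. Keep each halfspace with probability $1-\sigma$. The region left uncovered is convex, and $v$ is one of its vertices with probability $(1-\sigma)^3\sigma^{\ell(v)}$. A convex polyhedron with $j$ facets has at most $2j$ vertices. Hence $\sum_v\sigma^{\ell(v)}\le 2n/(1-\sigma)^2$.

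For $n$ halfplanes in a plane, the same argument gives $\sum_v\sigma^{\ell(v)}\le n/(1-\sigma)$. There, all but $n+1$ cells have a lowest vertex in a generic direction, and different cells have different lowest vertices. So the sum over the planar cells is at most $n/(1-\sigma)+2n$.

Return to $\R^3$ and choose a generic vertical direction. The cells without a lowest vertex all meet a sufficiently low horizontal plane, so the planar bound applies to them. It applies in the same way to the cells without a highest vertex. Each vertex $v$ is the lowest vertex of one cell and the highest vertex of the opposite cell. Their depths are $\ell(v)+i$ and $\ell(v)+3-i$ for some $0\le i\le 3$, and $\sigma^i+\sigma^{3-i}\le1+\sigma^3$. Counting every cell twice,
\[
2\sum_{\text{cells}}\sigma^{\mathrm{depth}}\le
(1+\sigma^3)\frac{2n}{(1-\sigma)^2}+2\left(\frac n{1-\sigma}+2n\right).
\]
For the last assertion take $\sigma=1-1/(k+1)$.
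\end{proof}

\subsection{Overview of the rounding}

A random sample leaves some points unsatisfied, and they must be repaired. With costs, the difficulty is that an expensive range may contain a huge number of points, some of which will certainly be unsatisfied. We therefore let a range take part in repairing $p$ only to the extent that the sample has failed on the ranges of $\F_p$ that \emph{precede} it. Such failures can be counted within each prefix, and Observation~\ref{obs:prefix} turns the counts into a bound on the cost. Charging along an order is also the idea behind quasi-uniform sampling \cite{V,CGKS,BP}. Our repair, however, is fractional. In Section~\ref{sec:twelve} this shows that one sample shrinks the LP value by a constant factor. In Section~\ref{sec:tradeoff} it lets us pay for the size of a failure rather than for its occurrence, which removes all logarithmic factors.

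\section{Multi-cover for halfspaces in 3d within a factor of 12}\label{sec:twelve}

\subsection{Sampling and the residual LP}

The following lemma applies to any set system.

\begin{lemma}\label{lem:contract}
Suppose that $\sum_{T\in\mathcal T(A)}\sigma^{|T|}\le c|A|$ for every $A\subseteq\F$, where $0<\sigma<1$. Let $t>1$ and $\rho>0$ satisfy $\rho+e^{-\rho(t-1)}\le\sigma$. If $x$ is feasible and $R$ is a $tx$-sample, then the residual instance of $R$ has a feasible solution $x'$ with
\[
\E[w\cdot x']\le\beta\, w\cdot x,\qquad\text{where}\quad \beta=\frac{ct}{e^{\rho t}-1}.
\]
\end{lemma}

\begin{proof}
The ranges with $tx_r\ge1$ are always in $R$, and the rest of $x$ is feasible for their residual instance. So we may assume that $tx_r<1$ for all $r$.

Put $\kappa=e^{-\rho(t-1)}$. For $r\notin R$ and $p\in r$, let $\mu(p,r)$ be the total $x$-value of the ranges of $\F_p\setminus R$ up to and including $r$. Define
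\[
\Phi_r=\max_{p\in r}\ \kappa^{|R_p|}\,e^{\rho t\mu(p,r)},
\]
with $\Phi_r=0$ if $r\in R$ or if $r$ contains no point. We claim that every prefix $V$ satisfies
\begin{equation}\label{eq:score}
\sum_{r\in V}x_r\,\E[\Phi_r]\le \frac c\rho\, x(V).
\end{equation}

Replacing $|R_p|$ by $|R_p\cap V|$ can only increase $\Phi_r$, and afterwards the ranges outside $V$ play no role. So it is enough to prove \eqref{eq:score} for $V=\F$. Let $\pi(R)$ be the probability of the outcome $R$, and put $z_r=tx_r/(1-tx_r)$. Then $\pi(R\cup J)=\pi(R)\prod_{u\in J}z_u$ whenever $J\cap R=\emptyset$. Moreover,
\[
z_r\ge tx_r\,e^{\rho tx_r}
\qquad\text{and}\qquad
1+\rho z_u\ge\frac1{1-\rho tx_u}\ge e^{\rho tx_u}.
\]
For each outcome $R$ and each $r$ with $\Phi_r>0$, fix a point $p$ attaining the maximum. Let $U$ be the set of ranges of $\F_p\setminus R$ that strictly precede $r$. Then
\[
\pi(R)\,\rho t x_r\Phi_r
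\le \pi(R)\,\kappa^{|R_p|}\rho z_r\prod_{u\in U}(1+\rho z_u)
=\sum_{\{r\}\subseteq J\subseteq U\cup\{r\}}\pi(R\cup J)\,\kappa^{|R_p|}\rho^{|J|}.
\]
Associate with a term on the right the triple $(R',T,J)$, where $R'=R\cup J$ and $T=R_p\cup J$. Here $T$ is the trace of $p$ on $R'$. The triple determines $R=R'\setminus J$, and it determines $r$, which is the last range of $J$. So no triple occurs twice when we sum over $R$ and $r$, and
\begin{align*}
\rho t\sum_r x_r\E[\Phi_r]
&\le\sum_{R'}\pi(R')\sum_{T\in\mathcal T(R')}\sum_{J\subseteq T}\kappa^{|T\setminus J|}\rho^{|J|}\\
&=\sum_{R'}\pi(R')\sum_{T\in\mathcal T(R')}(\rho+\kappa)^{|T|}
\ \le\ c\,\E|R|=ct\,x(\F).
\end{align*}
This proves \eqref{eq:score}.

Now let $\Lambda=(e^{\rho t}-1)/(\rho t)$ and, for $r\notin R$, set
\[
x'_r=x_r\min\{t,\ \Phi_r/\Lambda\}\le1 .
\]
By \eqref{eq:score} and Observation~\ref{obs:prefix}, $\E[w\cdot x']\le c\,(w\cdot x)/(\rho\Lambda)=\beta\,w\cdot x$.

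It remains to check feasibility. Let $g(s)=\min\{t,e^{\rho ts}/\Lambda\}$, a nondecreasing function. The hypothesis gives $\rho\le1-e^{-\rho t}$, which means that $e^{\rho t}/\Lambda\le t$. Therefore $\int_0^1g=1$, and $g\ge1$ on $[1,\infty)$.

Consider a point $p$ with $|R_p|=i$ and residual demand $D=\dem(p)-i\ge1$. Put $b=i(1-1/t)$. Then $x(\F_p\setminus R)\ge\dem(p)-i/t=D+b$ and $\kappa^i=e^{-\rho tb}$. Hence
\[
x'(\F_p\setminus R)\ \ge\sum_{r\in\F_p\setminus R}x_r\,g\bigl(\mu(p,r)-b\bigr)\ \ge\ \int_{-b}^{D}g(s)\,ds\ \ge\ D,
\]
where the middle inequality holds because the sum is an upper Riemann sum.
\end{proof}

\subsection{The algorithm}

Set $t=10.5$. While some demand is unmet, solve the LP of the current residual instance, and add a $tx$-sample of its optimal solution $x$ to the cover.

\begin{theorem}\label{thm:twelve}
For points and halfspaces in $\R^3$, with arbitrary demands and nonnegative costs, this algorithm returns a multi-cover of expected cost at most $12\f$.
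\end{theorem}

\begin{proof}
Lemma~\ref{lem:cells} with $\sigma=0.8$ gives $c=44.8$. Take $\rho=0.799$. Then $e^{-\rho(t-1)}<0.001$, so Lemma~\ref{lem:contract} applies. Since $e^{\rho t}>4400$, we have $\beta<0.107$. The expected LP value after $j$ rounds is at most $\beta^j\f$, and the expected cost of a round is at most $t$ times its LP value. The total is at most $t\f/(1-\beta)\le11.8\f$.

Each round selects a new range with probability at least $1-e^{-t}$, so the expected number of rounds is $O(|\F|)$.
\end{proof}

\section{Rounding at almost no extra cost}\label{sec:tradeoff}

This section shows that the constant factor is needed only for the last few units of each demand.

\begin{theorem}\label{thm:tradeoff}
Let $\gamma=1$ for halfspaces in $\R^3$ with arbitrary costs, let $\gamma=1/2$ for halfspaces in $\R^3$ with unit costs, and let $\gamma=1/3$ for disks in the plane with unit costs. Given $x\in[0,1]^\F$ and $0<\eta\le1$, one can compute $S\subseteq\F$ such that
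\[
\E[w(S)]\le(1+\eta)\,w\cdot x
\qquad\text{and}\qquad
|S_p|\ge x(\F_p)-O(\eta^{-\gamma})\quad\text{for all }p\in\Pts .
\]
\end{theorem}

\subsection{Reduction to halving}

It suffices to solve the following problem for every $A\subseteq\F$ and $0<\eta\le1$: find $S\subseteq A$ with
\begin{equation}\label{eq:halving}
\E[w(S)]\le\bigl(\tfrac12+O(\eta)\bigr)w(A)
\qquad\text{and}\qquad
|S_p|\ge\tfrac12|A_p|-O(\eta^{-\gamma})\quad\text{for all }p .
\end{equation}

To see this we round one bit at a time, as in \cite{LSV}. First round $x$ down to multiples of $2^{-b}$, where $b=\lceil\log_2|\F|\rceil$. No point loses more than one unit of coverage. Then, for $i=b,\dots,1$, let $A$ be the set of ranges whose current value is an odd multiple of $2^{-i}$. Apply \eqref{eq:halving} with $\eta_i=\eta2^{-i/2}$, add $2^{-i}$ to the values on $S$, and subtract $2^{-i}$ from the values on $A\setminus S$. The values stay in $[0,1]$ and become multiples of $2^{1-i}$.

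The current cost is at least $2^{-i}w(A)$, so step $i$ multiplies the expected cost by at most $1+O(\eta_i)$. In this step each point loses $O(2^{-i}\eta_i^{-\gamma})=O(2^{-i/2}\eta^{-\gamma})$ coverage. Both losses are geometric in $i$. Dividing $\eta$ by a constant gives Theorem~\ref{thm:tradeoff}.

\subsection{Halving with arbitrary costs}\label{sec:halvecost}

Let $A$ be a family of halfspaces. For $r\in A$, let $N_k(r)$ be the set of ranges of $A$ that strictly precede $r$ and share with $r$ a point $p$ having $|A_p|\le k$.

\begin{lemma}\label{lem:pairs}
$\sum_{r\in A}w_r|N_k(r)|=O(k)\,w(A)$.
\end{lemma}

\begin{proof}
Let $k\ge2$, and sample a prefix $V$ of $A$ with probability $1/k$. A pair $\{u,r\}$ with $r\in V$ and $u\in N_k(r)$ is a trace on the sample with probability at least $1/(ek^2)$. By Lemma~\ref{lem:cells}, the expected number of traces of size two is $O(|V|/k)$. So there are $O(k|V|)$ such pairs, and Observation~\ref{obs:prefix} applies.
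\end{proof}

We also use a standard consequence of Haussler's packing bound \cite{H} and Dudley's inequality \cite[Section 8.1]{Ve}. Let $\mathcal I$ be a family of subsets of an $N$-element set, each of size at most $s$, with VC dimension $O(1)$. If $\chi$ assigns independent uniform signs to the elements, then
\begin{equation}\label{eq:chain}
\E\Bigl[\max_{I\in\mathcal I}|\chi(I)|^4\Bigr]=O\bigl(s^2\log^2(2+N/s)\bigr).
\end{equation}
Indeed, the indicator vectors have norm at most $\sqrt s$, and they can be covered by $(2+N/u^2)^{O(1)}$ balls of radius $u$. The entropy integral is therefore $O(\sqrt{s\log(2+N/s)})$. The maximum exceeds a constant multiple of this by $v\sqrt s$ with probability at most $2e^{-\Omega(v^2)}$.

\begin{lemma}\label{lem:halvecost}
For halfspaces in $\R^3$ with arbitrary costs, \eqref{eq:halving} can be achieved with $\gamma=1$.
\end{lemma}

\begin{proof}
Give the ranges of $A$ independent uniform signs $\chi$. We select all positive ranges, repair fractionally with negative ones, and round the repair by Theorem~\ref{thm:twelve}.

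\smallskip\noindent\emph{The repair.}
Let $s_0=2$ and $s_{j+1}=\lfloor3s_j/2\rfloor$, so that $s_j/3\le s_{j+1}-s_j\le s_j/2$. Put $B_k=\eta k+1/\eta$. A point $p$ has \emph{class} $k$ if $k$ is a power of two and $k/2<|A_p|\le k$. For such a point, let $T_j$ consist of the last $\min\{s_j,|A_p|\}$ ranges of $A_p$, and let $I_j=T_{j+1}\setminus T_j$. Call $j$ \emph{active} for $p$ if $100B_k\le s_j<|A_p|$. For active $j$ define
\[
a_j=B_k(s_j/k)^{1/4},\qquad
\xi_j=\max\{0,\ |\chi(I_j)|-a_j\},\qquad
\lambda_{p,j}=100\,\xi_j/s_j .
\]
Note that $a_j\le s_j/100$ and $\sum_ja_j=O(B_k)$.

Let $\lambda_r$ be the maximum of $\lambda_{p,j}$ over all $p$ and all active $j$ for which $r\in T_j$, or $0$ if there are none. Set $y_r=1$ if $r$ is positive, and $y_r=\min\{1,\lambda_r\}$ otherwise.

\smallskip\noindent\emph{Coverage.}
We show that a point $p$ of class $k$ satisfies
\begin{equation}\label{eq:cover}
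y(A_p)\ge\tfrac12|A_p|-C B_k
\end{equation}
for an absolute constant $C$. If no index is active, then $|A_p|\le150B_k$ and there is nothing to prove. Otherwise the active indices form an interval $[j_0,j_1]$, with $s_{j_0}\le150B_k$ and $T_{j_1+1}=A_p$. The \emph{surplus} of a set $X$ is $y(X)-|X|/2$. It equals $\chi(X)/2$ plus the $y$-value of the negative ranges of $X$.

Let $h$ be the largest active index with $\lambda_{p,h}\ge1$, and let $h=j_0$ if there is none. For $h<j\le j_1$ we have $\xi_j<s_j/100$, and so $|\chi(I_j)|\le s_j/50$. If $h<j<j_1$, then $|I_j|\ge s_j/3$, so $I_j$ has at least $s_j/7$ negative ranges. They lie in $T_{j+1}$, so each has $y$-value at least $\lambda_{p,j+1}$. Together they contribute at least $\xi_{j+1}$. Since $\chi(I_j)\ge-a_j-\xi_j$, the sets $I_j$ with $h<j\le j_1$ have total surplus at least
\[
-\sum_ja_j-\frac{s_{h+1}}{100}.
\]
The rest of $A_p$ is $I_h\cup T_h$. If $\lambda_{p,h}\ge1$, then $y=1$ on $T_h$, and this set has surplus at least $s_h/2-s_h/4>s_{h+1}/100$. Otherwise $h=j_0$, and both $|I_h\cup T_h|$ and $s_{h+1}$ are $O(B_k)$. This proves \eqref{eq:cover}.

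Now put $\alpha=\min\{1,4C\eta\}$ and $y'_r=y_r+\alpha(1-y_r)$. If $\alpha<1$ and $y(A_p)<|A_p|/2$, this adds at least $\alpha|A_p|/2\ge C\eta k$ to the coverage of $p$. In all cases, therefore, $y'(A_p)\ge|A_p|/2-C/\eta$.

\smallskip\noindent\emph{Cost.}
Fix $r$, $k$ and $j$, and write $s=s_j$ and $N=|N_k(r)|$. Consider the sets $I_j$ of the points of class $k$ for which $j$ is active and $r\in T_j$. These sets do not depend on $\chi$. They are subsets of $N_k(r)$ of size at most $s$, and $s<k$. Each is the intersection of a trace with an interval of the order, so they form a family of VC dimension $O(1)$.

Let $Z$ be the maximum of $|\chi(I_j)|$ over this family. Since $\max\{0,Z-a_j\}\le Z^4/a_j^3$, the bound \eqref{eq:chain} shows that the pair $(k,j)$ contributes to $\E[\lambda_r]$ at most
\[
\frac{100\,\E[Z^4]}{s\,a_j^3}
=O\!\left(\frac{k}{B_k^3}\,(s/k)^{1/4}\log^2(2+N/s)\right).
\]
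We have $\log(2+N/s)\le\log(2+N/k)+\log(k/s)$, and the $s_j$ grow geometrically. Summing over $j$, and then over the powers of two $k$, gives
\begin{equation}\label{eq:lambda}
\E[\lambda_r]=O\!\left(\sum_k\frac{k}{B_k^3}\,\log^2\!\Bigl(2+\frac{|N_k(r)|}{k}\Bigr)\right).
\end{equation}
As $\log^2(2+u)=O(1+u)$, Lemma~\ref{lem:pairs} yields
\[
\sum_rw_r\E[\lambda_r]=O(w(A))\sum_k\min\Bigl\{k\eta^3,\ \frac1{\eta^3k^2}\Bigr\}=O(\eta)\,w(A).
\]

Let $A^-$ be the set of negative ranges. On $A^-$ we have $y'_r\le\lambda_r+\alpha$, so this part of $y'$ has expected cost $O(\eta)w(A)$. It is feasible for the demands $\lfloor y'(A^-_p)\rfloor$. Theorem~\ref{thm:twelve} meets these demands at expected cost $O(\eta)w(A)$. Adding the positive ranges, of expected cost $w(A)/2$, gives a set $S$ with $|S_p|\ge y'(A_p)-1$ for all $p$.
\end{proof}

\subsection{Halving with unit costs}

With unit costs, random signs can be replaced by partial colorings. We follow the chaining method of Matou\v{s}ek \cite{M} and its size-sensitive forms \cite{Ez,DEG}, and add a small upward bias in each round.

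Any $n$ ranges have $O(nk^a)$ traces of size at most $k$, where $a=2$ for halfspaces (Lemma~\ref{lem:cells}) and $a=1$ for disks \cite{CS}. In both cases $\gamma=a/(a+2)$. We use two known results.
\begin{itemize}
\item \emph{Shallow packing} \cite{DEG,Mu}. Let $V$ be a family of $n$ such ranges, and let $1\le\delta\le k\le2n$. A collection of traces on $V$ of size at most $k$, with pairwise symmetric differences of size at least $\delta$, has $O((n/\delta)(k/\delta)^a)$ members.
\item \emph{Partial coloring} \cite{LM}. Suppose we are given $y\in[0,1]^n$, vectors $v_j$, numbers $c_j\ge0$ with $\sum_je^{-c_j^2/16}\le n/16$, and $\tau>0$. In expected time polynomial in the input size and $1/\tau$, one can find $y'\in[0,1]^n$ such that $|\langle y'-y,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$, and at least half of the coordinates of $y'$ are within $\tau$ of $0$ or $1$.
\end{itemize}

\begin{lemma}\label{lem:partial}
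There is a constant $C_0$ with the following property. Let $V$ be a family of $n\ge32$ ranges, let $y\in[0,1]^V$, and let $\eta,\tau>0$. One can find $y'\in[0,1]^V$, with at least half of its coordinates within $\tau$ of $0$ or $1$, such that $y'(V)=y(V)$ and
\[
|y'(V_p)-y(V_p)|\le C_0\bigl(\eta|V_p|+\eta^{-\gamma}\bigr)\qquad\text{for all }p.
\]
\end{lemma}

\begin{proof}
For powers of two $\delta\le k\le2n$, let $\mathcal P_{k,\delta}$ be a maximal collection as in the shallow packing bound. If $\delta<k$, link each of its members to a member of $\mathcal P_{k,2\delta}$ at distance less than $2\delta$. If $\delta=k$, link each member to $\emptyset$. View a link as the difference of two indicator vectors. Its norm is at most $\sqrt{2\delta}$. Every trace of size at most $k$ belongs to $\mathcal P_{k,1}$, and so it is a sum of links, one for each $\delta$.

Put $u=k^{a/(a+1)}/\delta$. There are $O(nu^{a+1})$ links of type $(k,\delta)$. We allow each of them to change by
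\[
C(\eta k+\eta^{-\gamma})\min\{u,1/u\}^{1/4},
\]
where $C$ is a large constant. Summed over $\delta$, with $k/2<|V_p|\le k$, this gives the required bound.

It remains to verify the hypothesis of the partial coloring theorem. Let $q=\eta k^{(a+2)/(2a+2)}$ and $\theta_k=q+q^{-\gamma}$. Then $\theta_k\ge1$ and $\sum_k1/\theta_k=O(1)$. The allowance divided by $\sqrt{2\delta}$ equals
\[
c=C\theta_k\sqrt{u/2}\,\min\{u,1/u\}^{1/4}.
\]
For $u\le1$ we use $e^{-c^2/16}=O(1/c)$, and the links of type $(k,\delta)$ contribute $O(nu^{a+1/4}/(C\theta_k))$. For $u>1$ we use $e^{-c^2/16}=O(c^{-16})$, and they contribute $O(nu^{a-3}/(C\theta_k))$. The total over all $\delta$ and $k$ is $O(n/C)$, which is at most $n/32$ for large $C$. Finally, include the all-ones vector with $c=0$. It contributes $1\le n/32$.
\end{proof}

We can now prove \eqref{eq:halving} for unit costs. If $\eta^{-\gamma}\ge|A|$, take $S=\emptyset$. Otherwise put $\tau=\min\{\eta,1/|A|\}$ and start with $y=1/2$ on $A$. In round $i=0,1,\dots$, let $\eta_i=\eta(3/2)^i$ and do the following.
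\begin{enumerate}
\item Raise every fractional coordinate by $C_0\eta_i$, capping at $1$. Let $V$ be the set of coordinates that are still fractional.
\item If $|V|<32$, round these coordinates down and stop. Otherwise apply Lemma~\ref{lem:partial} to $V$ with parameter $\eta_i$, and round every coordinate that is within $\tau$ of an integer.
\end{enumerate}
At most $2^{-i}|A|$ coordinates are fractional when round $i$ begins. So the raises add $O(\eta|A|)$ in total. In round $i$ the raise gives $p$ at least $C_0\eta_i|V_p|$, so the net loss from the raise and the partial coloring is at most $C_0\eta_i^{-\gamma}$. These losses sum to $O(\eta^{-\gamma})$. Each coordinate is rounded at most once, so the roundings add at most $\eta|A|$ to the size and cost each point $O(1)$ coverage. This completes the proof of Theorem~\ref{thm:tradeoff}.

\subsection{Large demands}

Without repetitions, large demands do not help by themselves: one can add $k$ free ranges that contain all the points and raise every demand by $k$. Some room to cover more is needed. We measure it by $\f_2$, the LP optimum when all demands are doubled.

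\begin{corollary}\label{cor:large}
In each setting of Theorem~\ref{thm:tradeoff}, let $\dmin\ge1$ be the smallest demand. If $\f_2$ is finite, one can compute a multi-cover of expected cost at most
\[
\f+O\bigl(\dmin^{-1/(1+\gamma)}\bigr)\,\f_2 .
\]
If repetitions are allowed, one can compute a multi-cover of expected cost at most $\bigl(1+O(\dmin^{-1/(1+\gamma)})\bigr)\f$.
\end{corollary}

\begin{proof}
Let $C\eta^{-\gamma}$ be the shortfall in Theorem~\ref{thm:tradeoff}, and put $\eta=(C/\dmin)^{1/(1+\gamma)}$. If $\eta>1$, use Theorem~\ref{thm:twelve}. Otherwise let $x^{(1)}$ and $x^{(2)}$ be optimal for the given and the doubled demands, and round $x=(1-\eta)x^{(1)}+\eta x^{(2)}$. It covers each $p$ to extent at least $(1+\eta)\dem(p)\ge\dem(p)+C\eta^{-\gamma}$, so the result is a multi-cover. Its expected cost is at most $(1+\eta)(\f+\eta\f_2)$.

With repetitions $\f_2=2\f$. We keep the integer part of the fractional solution and round only the remainder.
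\end{proof}

\section{Lower bounds}

We show that the exponents $\gamma=1$ and $\gamma=1/3$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $\gamma=1$ for halfspaces in $\R^3$ with costs, and let $\gamma=1/3$ for disks with unit costs. The following hold whether or not repetitions are allowed.
\begin{enumerate}
\item For every sufficiently small $\eta>0$ there is an instance in which cost at most $(1+\eta)\f$ forces shortfall $\Omega(\eta^{-\gamma})$.
\item For every sufficiently large $k$ there is an instance with all demands at least $k$ in which every multi-cover costs at least $\bigl(1+\Omega(k^{-1/(1+\gamma)})\bigr)\f$.
\end{enumerate}
\end{theorem}

Both statements follow from the two lemmas below. For the first, take $n$ to be about a small constant times $\eta^{-(1+\gamma)}$. For the second, take $n=\Theta(k)$ and $s=0$.

\subsection{Halfspaces with costs}

Costs that decrease down a tree force each range to be decided before it is known which of two points it will serve. The same random binary search appears in lower bounds for online interval discrepancy \cite{JKS}.

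\begin{lemma}
For every large $n$ there is an instance of halfspaces in $\R^3$ with $\f\le n/2$ and all demands at least $\lfloor n/8\rfloor$, in which every multiset of ranges with shortfall $s\ge0$ costs at least $n/2+\Omega(\sqrt n)-O(s+1)$.
\end{lemma}

\begin{proof}
Take a complete binary tree with $2^n$ leaves. Each leaf $\ell$ has two points $p_\ell$ and $q_\ell$. Each internal node $u$ has a range $r_u$ of cost $2^{-\mathrm{depth}(u)}$. This range contains $p_\ell$ for the leaves of the left subtree of $u$, contains $q_\ell$ for the leaves of the right subtree, and contains no other point.

We realize this system by induction on $n$, with every $p_\ell$ on the plane $X=0$, every $q_\ell$ on the plane $X=1$, and every range of the form $Z\ge aX+bY+c$. The case $n=0$ is trivial. Given a realization, form a left and a right copy by the affine maps that send $(X,Y,Z)$ to
\[
(X,\ \eps Y,\ 1-X+2\eps Y+\eps^2Z)
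\qquad\text{and}\qquad
(X,\ 1+\eps Y,\ X-2\eps Y+\eps^2Z).
\]
These maps preserve the incidences within each copy and the form of the ranges. As $\eps\to0$, the copies have the following limits.
\[
\begin{array}{c|ccc}
 & p_\ell & q_\ell & \text{ranges}\\ \hline
\text{left} & (0,0,1) & (1,0,0) & Z\ge1-X+2Y\\
\text{right} & (0,1,0) & (1,1,1) & Z\ge2+X-2Y
\end{array}
\]
For small $\eps$, no range of one copy contains a point of the other, and $Z\ge1/2$ serves as the range of the new root.

Discard the points that lie in fewer than $n/4$ ranges. Give every other point $p$ the demand $\lfloor|\F_p|/2\rfloor$. The all-$\frac12$ vector is feasible and costs $n/2$.

Suppose that $r_u$ is selected $z_u$ times, with shortfall $s$. Put $\nu_u=z_u-1/2$, so that $|\nu_u|\ge1/2$, and let $\nu(p)=\sum_{u:\,p\in r_u}\nu_u$. A uniformly random leaf $\ell$ lies below $u$ with probability $2^{-\mathrm{depth}(u)}$. So the cost of the selection is
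\begin{equation}\label{eq:cost}
\frac n2+\E\bigl[\nu(p_\ell)+\nu(q_\ell)\bigr]
=\frac n2+\E\bigl|\nu(p_\ell)-\nu(q_\ell)\bigr|+2\,\E\min\{\nu(p_\ell),\nu(q_\ell)\}.
\end{equation}
The minimum is at least $-s-1/2$ if both points were kept. Otherwise it is at least $-n/2$, and this case has probability at most $2e^{-n/8}$. So the last term of \eqref{eq:cost} is at least $-2s-O(1)$.

Let $u_1,\dots,u_n$ be the internal nodes on the path to $\ell$, and let $b_i=\pm1$ record the turn at $u_i$. Then $\nu(p_\ell)-\nu(q_\ell)=\sum_i\nu_{u_i}b_i$, and $u_i$ is determined by $b_1,\dots,b_{i-1}$. The functions $\psi_j(v)=\E|v+(b_1+\dots+b_j)/2|$ are convex. Hence
\[
\tfrac12\bigl(\psi_j(v+h)+\psi_j(v-h)\bigr)\ge\psi_{j+1}(v)\qquad\text{whenever }|h|\ge\tfrac12 .
\]
Induction from the leaves upward gives $\E|\sum_i\nu_{u_i}b_i|\ge\psi_n(0)=\Omega(\sqrt n)$.
\end{proof}

\subsection{Disks with unit costs}

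The second construction uses Alexander's method for halfplane discrepancy \cite{A}.

\begin{lemma}
For every large square $n$ there is a unit-cost instance of disks with $\f\le7n/2$ and all demands at least $n$, in which every multiset of disks with shortfall $s\ge0$ has size at least $7n/2+\Omega(n^{1/4})-O(s+1)$.
\end{lemma}

\begin{proof}
We describe the instance in dual form. Fix a triangle that contains the unit square in its interior. The \emph{sites} are its three corners and a $\sqrt n\times\sqrt n$ grid in the square. There is one range for each grid site, and there are $n$ identical ranges for each corner. The points are the halfplanes whose boundary crosses the triangle and avoids the sites, one for each subset of sites that they cut off. A range covers a halfplane if its site lies in that halfplane.

To obtain disks, map the site $(a,b)$ to the hemisphere $\{v:\langle v,(a,b,1)\rangle\ge0\}$ of the unit sphere. Map the halfplane $v_1X+v_2Y+v_3>0$ to the unit vector in direction $v$. No such hemisphere contains $(0,0,-1)$, so stereographic projection from that point turns them all into disks.

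Let $x$ be $1/2$ on the grid ranges and $1$ on the corner ranges. It has total value $7n/2$. Give a halfplane $H$ the demand $\lfloor x(\F_H)\rfloor$. This is at least $n$, since $H$ contains a corner.

Consider a selection of size $7n/2+\Delta$ with shortfall $s$. For a site $i$, let $\nu_i$ be the number of ranges selected at $i$ minus the total $x$-value there. Both sides $H$ of a generic line crossing the triangle satisfy $\nu(H)\ge-s-1$, and their charges add up to $\Delta$. Hence $\Delta\ge-2s-2$ and $|\nu(H)|\le|\Delta|+s+1$.

Add one more site, at a fixed position inside the triangle and outside the square, with charge $-\Delta$. The total charge is now zero, and $|\nu(H)|\le2|\Delta|+s+1$. By Crofton's formula, the invariant measure of the lines that separate two sites is proportional to their distance. Also, $\|v\|$ is proportional to $\int_0^\infty(1-e^{-\tau\|v\|^2})\tau^{-3/2}\,d\tau$. Integrating $\nu(H)^2=-\nu(H)\,\nu(\R^2\setminus H)$ over all lines therefore gives, for positive constants $c_1$ and $c_2$,
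\[
\int\nu(H)^2=-c_1\sum_{i,j}\nu_i\nu_j\|i-j\|
=c_2\int_0^\infty\Bigl(\sum_{i,j}\nu_i\nu_je^{-\tau\|i-j\|^2}\Bigr)\tau^{-3/2}\,d\tau .
\]
The Gaussian kernel is positive semidefinite, so the inner sum is never negative. The sites are $\Omega(n^{-1/2})$ apart. Thus, for $\tau\ge Cn$ with $C$ a large constant, the off-diagonal row sums of the kernel are at most $1/2$, and the inner sum is at least $\frac12\sum_i\nu_i^2\ge n/8$. So the integral is $\Omega(\sqrt n)$.

Only lines that meet the triangle contribute, and they have measure $O(1)$. It follows that $2|\Delta|+s+1=\Omega(n^{1/4})$. Since $|\Delta|\le\Delta+4s+4$, the lemma follows.
\end{proof}

\section{Generalizations and Applications}\label{sec:general}

Our proofs for arbitrary costs use the geometry only to count traces. Call a set system \emph{$(\varphi,a)$-shallow} if, for all $n$ and $k$, any $n$ of its ranges have at most $\varphi nk^a$ nonempty traces of size at most $k$.

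\begin{theorem}
Consider a $(\varphi,a)$-shallow set system with arbitrary costs, where $\varphi\ge3$, and where $a$ and the VC dimension of the family of traces are bounded by constants.
\begin{enumerate}
\item One can compute a multi-cover of expected cost at most $(\ln\varphi+O(\ln\ln\varphi))\,\f$.
\item For $0<\eta\le1$, one can compute a selection of expected cost at most $(1+\eta)\f$ with shortfall $O((\ln\varphi)/\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Summation by parts gives the hypothesis of Lemma~\ref{lem:contract} with $c=O(\varphi/(1-\sigma)^a)$. For $t\ge6$ we may take $\sigma=1-1/t$ and $\rho=1-2/t$. Then $\beta=O(\varphi t^{a+1}e^{-t})$. A choice $t=\ln\varphi+(a+2)\ln\ln\varphi+O(1)$ makes $\beta\le1/t$. The algorithm of Section~\ref{sec:twelve} then has expected cost at most $t\f/(1-\beta)\le(t+2)\f$.

(2) Put $L=\ln\varphi$. Repeat the proof of Lemma~\ref{lem:halvecost} with $B_k=\eta k+L/\eta$, and with $a_j$ and the threshold $100B_k$ both multiplied by a large constant $K$. The coverage argument is unchanged, and gives $y(A_p)\ge|A_p|/2-O(B_k)$. Two changes are needed because rounding the repair by part (1) now costs a factor $O(L)$.

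First, we show that the repair has expected cost $O(\eta/L)\,w(A)$. Write $\theta_k=B_k/\sqrt{Lk}\ge2$, so that $a_j=v\sqrt s$ with $v=K\sqrt L\,\theta_k(k/s)^{1/4}$. The tail bound stated after \eqref{eq:chain} gives, for a small constant $c'>0$ and all $v'\ge0$,
\[
\Pr\bigl[Z>v'\sqrt s\bigr]=O(2+N/s)\,e^{-c'v'^2}.
\]
So the pair $(k,j)$ contributes $O(s^{-1/2}(2+N/s)e^{-c'v^2})$ to $\E[\lambda_r]$. Lemma~\ref{lem:pairs} now reads $\sum_rw_r|N_k(r)|=O(\varphi k)w(A)$. For $K$ large enough, $e^{-c'v^2}=O(\varphi^{-2}\theta_k^{-2}(s/k)^2)$. Summing over $r$, $j$ and $k$ gives
\[
\sum_rw_r\E[\lambda_r]=O\bigl(w(A)/\varphi\bigr)\sum_kk^{-1/2}\theta_k^{-2}=O(\eta/\varphi)\,w(A).
\]
Rounding $y$ itself by part (1), we obtain $S\subseteq A$ with $\E[w(S)]\le(\frac12+O(\eta))w(A)$ and $|S_p|\ge(\frac12-O(\eta))|A_p|-O(L/\eta)$.

Second, we remove the relative error by scaling, in place of passing to $y'$. In step $i$ of the bit-by-bit rounding, $2^{-i}|A_p|$ is at most the current coverage of $p$. Thus that procedure turns any $\bar x\in[0,1]^\F$ into a set $S$ with
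\[
\E[w(S)]\le(1+O(\eta))\,w\cdot\bar x
\qquad\text{and}\qquad
|S_p|\ge(1-C\eta)\,\bar x(\F_p)-O(L/\eta),
\]
for some constant $C$. We may assume $C\eta\le1/2$. Given an optimal $x$, select every range with $x_r\ge1-C\eta$, and apply the procedure to $\bar x=x/(1-C\eta)$ on the other ranges. Dividing $\eta$ by a constant completes the proof.
\end{proof}

\paragraph{Applications.}
Union complexity bounds and the Clarkson--Shor technique \cite{CS} give the following cases.
\begin{itemize}
\item Pseudo-disks are $(O(1),1)$-shallow. With costs, the shortfall is $O(1/\eta)$. With unit costs it is $\Theta(\eta^{-1/3})$, since our upper bound for disks used only the number of traces.
\item Any $m$ fat triangles are $(O(\log^*m),1)$-shallow \cite{ABES}. With costs, the LP can be rounded within a factor $(1+o(1))\ln\log^*m$.
\end{itemize}

\section{Conclusions}

For halfspaces in $\R^3$ with costs, and for disks with unit costs, we have determined up to constant factors the trade-off between the cost of a rounded solution and its shortfall. Two questions remain unresolved. For halfspaces with unit costs, we know only that the optimal shortfall lies between $\Omega(\eta^{-1/3})$ and $O(\eta^{-1/2})$. We also do not know the exact integrality gap for arbitrary demands, and we do not expect the constant $12$ to be tight.

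\end{document}
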